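# Exponentially many ground-state clusters in ±J Ising spin glasses of every dimension d ≥ 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground states of the $d$-dimensional $\pm J$ spin glass are grouped into clusters, which are connected by zero-energy flips of single spins. It is proved for every $d\ge2$ that the number $n_C$ of clusters is exponential in the number $N$ of spins and that every cluster has exponentially small weight, except in an exponentially small fraction of the realizations. Allowing flips of $k$ instead of $k-1$ spins reduces the number of clusters by an exponential factor, unless $k=2,3,5$, where it changes nothing. The number remains exponential when any bounded energy barrier may be crossed. The average of $(\ln n_C)/N$ is at least $e^{-C\sqrt d}$. In two dimensions the disorder average of $n_C$ is shown to have a growth constant.

**Keywords (PACS-codes):** Spin glasses and other random models (75.10.Nr), Lattice theory and statistics (05.50.+q).

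## 1. Introduction

The ground states of a spin glass with couplings $\pm1$ are highly degenerate, and many of them can be transformed into each other without changing the energy. Into how many connected pieces they fall has so far been studied numerically. In this work the question is answered by proofs, which apply in all dimensions $d\ge2$.

The model consists of $N=L^d$ spins $\sigma_x=\pm1$ on the torus $\Lambda=(\mathbb Z/L\mathbb Z)^d$, $L\ge6$, with Hamiltonian
$$H=-\sum_{\langle x,y\rangle}J_{xy}\sigma_x\sigma_y .\tag{1}$$
The couplings are independent and equal $\pm1$ with probability $1/2$. Disorder averages are written $\langle\dots\rangle$. A bond is *satisfied* if $J_{xy}\sigma_x\sigma_y=1$, and *violated* otherwise.

A *$k$-move* is a flip of at most $k$ spins, or the inversion of all spins. Two ground states are in the same *$k$-cluster* if they are joined by $k$-moves which pass through ground states only. Let $n_k$ be the number of $k$-clusters. Then $n_0=n_{GS}$ counts the ground states up to inversion, and $n_1=n_C$ counts the clusters in the sense of Hartmann [1].

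Hartmann determined $n_C$ for up to $20^2$, $8^3$ and $6^4$ spins. His data favor an exponential growth over a power law, without deciding the matter. Later numerical work examined the hierarchy of ground states [2], the clusters of small planar systems [3] and the rigid backbone [4].

Rigorous results on extensive degeneracy are due to Avron, Roepstorff and Schulman [5] and to Loebl and Vondrák [6]. Counting ground states does not separate clusters, however. For that, one has to exclude every sequence of flips between two states, including sequences which first rearrange distant spins.

If the couplings have different magnitudes, a group of spins can be protected by surrounding it with weak bonds [7,8]. This device is not available in the $\pm J$ model, where every finite set has a site with at least half of its bonds leading outside. The closest precedent is due to Gandolfi, Newman and Stein [8]. For $d=2$ they gave local patterns which force some spins to freeze under zero-temperature dynamics. For large $d$, the free energy is known to approach its mean-field value [9], but on an energy scale which does not resolve exact degeneracies. The author is not aware of a published proof that $n_C$ grows exponentially.

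The next section presents two constructions. The first is a pattern of couplings which screens its center from all boundary conditions. The second locks the neighbors of a plaquette and is efficient in high dimensions. The theorems on the number of clusters are then stated and proved, and the last section gives a summary.

## 2. Constructions

Let $u(\sigma)$ be the number of violated bonds, so that $H=2u-dN$. For a set $X$ of sites, $\partial X$ denotes the bonds with exactly one end in $X$, and $\sigma^X$ is $\sigma$ reversed on $X$. With $K_{xy}=J_{xy}\sigma_x\sigma_y$,
$$u(\sigma^X)-u(\sigma)=K(\partial X)\equiv\sum_{e\in\partial X}K_e .\tag{2}$$
Hence $\sigma$ is a ground state exactly if $K$ belongs to
$$U=\{K:\ K(\partial X)\ge0\text{ for all }X\}.$$
The replacement of $J$ by $K$ is a gauge transformation. It preserves the cluster structure.

A set $S$ of sites is called *detached* if it has two properties:

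- reversing $S$ maps ground states to ground states;
- the products $\sigma_x\sigma_y$ with $x,y\in S$ are the same in all ground states.

**Lemma 1.** *If there are $M$ detached sets of size $k$, then each $(k-1)$-cluster is one of at least $2^{M-1}$ different $(k-1)$-clusters of equal size which lie in the same $k$-cluster.*

*Proof.* The $M$ sets are disjoint, since otherwise reversing one would change a relative orientation in another. The $2^M$ reversals of their unions preserve Hamming distances and commute with inversion. They therefore permute the $(k-1)$-clusters, and they map each $k$-cluster to itself.

Two ground states which differ in fewer than $k$ spins agree on all $M$ sets. So the $M$ orientations are constant on a $(k-1)$-cluster, up to a common sign. At most two of the reversals map such a cluster to itself. ∎

**Planar droplets.** Define subsets of $\mathbb Z^2$ by
$$S_1=\{(1,0)\},\qquad S_{2m}=\{1,\dots,m\}\times\{0,1\},$$
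$$S_{2m+3}=S_{2m}\cup\big(\{m,m+1\}\times\{1,2\}\big),\qquad m\ge2 .$$
This gives a set $S_k$ of size $k$ for every $k\ge1$ other than $2,3,5$.

Call a plaquette *mixed* if it has corners both inside and outside $S_k$. No plaquette meets $S_k$ in just two opposite corners. The mixed plaquettes, joined across the bonds of $\partial S_k$, thus form the simple cycle of the dual lattice which surrounds $S_k$. Its length is even, say $2t$.

No other bond borders two mixed plaquettes. Indeed, a bond inside $S_k$ lies on a plaquette contained in $S_k$. For a bond outside $S_k$, note that the rows occupied by $S_k$ within two adjacent columns form an interval, and likewise with rows and columns exchanged.

Give the bonds of $\partial S_k$ alternating signs along the cycle. Give all other bonds of the *window* $\Omega=\{-k-1,\dots,k+1\}^2$ the sign $+$.

**Lemma 2.** *Every configuration violates at least $t$ bonds of the window. It violates exactly $t$ if and only if it is constant on $S_k$ and constant on $\Omega\setminus S_k$.*

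*Proof.* Each mixed plaquette has exactly one negative bond, and hence at least one violated bond. A bond serves at most two plaquettes, which gives the bound. Equality means that the violated bonds form one of the two perfect matchings of the cycle. These two sets are realized by a constant configuration and by its reversal on $S_k$. The violated bonds determine the configuration up to inversion. ∎

**A screening pattern.** The next construction uses the classical bound on the energy by disjoint frustrated loops [10,11]. Let $a\ge4$ be even, and divide $\mathbb Z^d$ into blocks
$$B_z=az+\{0,\dots,a-1\}^d .$$
Bonds inside a block are positive. A bond $\{x,x+e_i\}$ between two blocks gets the coupling $(-1)^{x_{i+1}}$, with indices modulo $d$. This is the *plain pattern*.

For each $x$ with $x_i\equiv-1\pmod a$ and $x_{i+1}$ even, the plaquette spanned at $x$ by $e_i$ and $e_{i+1}$ is called a *wall plaquette*. It has exactly one negative bond. Every bond between two blocks lies in exactly one wall plaquette. A bond of direction $j$ inside a block can only lie in one with $i=j-1$, and only if $x_{j-1}\equiv0$ or $-1\pmod a$. The wall plaquettes are therefore bond-disjoint.

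For the *$k$-pattern* take $a\ge2k+10$ and modify the block $B_0$ as follows, using coordinates relative to $(a/2,\dots,a/2)$.

- Place the window with its couplings in the plane $x_3=\dots=x_d=0$.
- For each $v=(p,q,0,\dots,0)\in S_k$ and each $j\ge3$, make the bond $\{v,v-e_j\}$ negative.

To the pair $(v,j)$ associate the *loop* which bounds the square $|x_1|\le p$, $|x_j|\le p$, at $x_2=q$ and with the other coordinates zero. It meets $S_k$ only in $v$, contains both bonds $\{v,v\pm e_j\}$, and has exactly one negative bond. Each of its bonds has an end with $x_j\ne0$, and loops with the same $j$ have no site in common. So the loops are bond-disjoint from each other and from the window.

In either pattern the bonds are now partitioned into *cells*. These are the wall plaquettes, the loops and the window if present, and the remaining single bonds. The single bonds are positive and are called *spare*.

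The *excess* of a cell is its number of violated bonds minus the smallest possible number. That minimum is $1$ for a wall plaquette or loop, $t$ for the window, and $0$ for a spare bond. A configuration which is constant on every block has excess zero in all cells, whatever the signs of the blocks are. Let $\varphi_z(\sigma)$ be the total excess of the cells contained in $B_z$.

**Lemma 3.** *If $\varphi_z(\sigma)=0$, then $\sigma$ is constant on $B_z$ with its $2^d$ corners removed. For the block $B_0$ of the $k$-pattern this holds after removing $S_k$ as well, and $\sigma$ is constant on $S_k$.*

*Proof.* Use coordinates $0,\dots,a-1$ in the block, and let $I=\{1,\dots,a-2\}^d$ be its inner cube. A site which is not a corner has a coordinate $x_{j-1}\notin\{0,a-1\}$. If $x_j\in\{0,a-1\}$, the inward bond of direction $j$ is spare. Follow it, and continue cyclically with $j+1,j+2,\dots$ This reaches $I$ along spare bonds. In an unmodified block all bonds of $I$ are spare, which proves the claim.

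In the modified block, the outer layer of $I$ is connected by spare bonds. A site of $I$ off the plane of the window reaches this layer along spare bonds of direction $2$. A site in the plane, lying outside the window or on its rim, reaches it by moving straight outwards. Lemma 2 covers the remaining sites. ∎

Write $|z|$ for the maximum norm.

**Lemma 4.** *There is $R=R(a,d)$ with the following property. Let the couplings agree with one of the patterns on the cube $\bigcup_{|z|\le R}B_z$, and be arbitrary elsewhere on the torus. If $u(\sigma)\le\min u+\Delta$ for an integer $\Delta\ge0$, then*
$$\sum_{|z|\le1}\varphi_z(\sigma)\le\Delta .$$

*Proof.* For $1\le r\le R$ let $V_r=\{-ra+2,\dots,ra+1\}^d$. This cube contains all blocks with $|z|<r$.

A bond of $\partial V_r$ lies inside a block with $|z|=r$, and it joins the residues $1$ and $2$ modulo $a$ of some coordinate. It is therefore spare, and neither of its ends is a corner. In particular, no cell other than these bonds has sites both inside and outside $V_r$. Each block contains at most $A=da^{d-1}$ of these bonds.

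Let $\sigma'$ agree with $\sigma$ outside $V_r$. On $V_r\cap B_z$ let it have the constant value which $\sigma$ takes at $az+(1,\dots,1)$. All cells inside $V_r$ then have excess zero. If $\varphi_z=0$, the bonds of $\partial V_r$ in $B_z$ remain satisfied, by Lemma 3. Otherwise at most $A\le A\varphi_z$ of them become violated. Thus
$$u(\sigma')\le u(\sigma)-\sum_{|z|<r}\varphi_z+A\sum_{|z|=r}\varphi_z .\tag{3}$$

Put $\Phi_r=\sum_{|z|\le r}\varphi_z-\Delta$. Since $u(\sigma')\ge u(\sigma)-\Delta$, inequality (3) gives $\Phi_{r-1}\le A(\Phi_r-\Phi_{r-1})$, that is,
$$\Phi_r\ge(1+1/A)\,\Phi_{r-1}.$$
If $\Phi_1\ge1$, it follows that
$$(1+1/A)^{R-1}\le\Phi_R\le da^d(2R+1)^d .$$
This is false when $R$ is large enough. ∎

Wherever the $k$-pattern occurs on such a cube, *the set $S_k$ is detached*. By Lemmas 4 and 3, every ground state is constant on $S_k$ and constant on the rest of the inner cube of $B_0$. Reversing $S_k$ affects only the window and the loops, and it leaves their excess at zero.

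**A plaquette in high dimensions.** The screening pattern is extremely rare when $d$ is large, so a second construction is used there. Let $P=\{0,1\}^2\times\{0\}$. Let $E_P$ be the set of bonds with an end in $P$, and let $Y$ be the set of the $8(d-1)$ outside neighbors of $P$. Each site of $Y$ has one neighbor in $P$.

Fix a 10-regular graph on $Y$, whose edges will be called *links*, such that every $Y'\subset Y$ is left by at least $2\min(|Y'|,|Y\setminus Y'|)$ links. For large $d$ such a graph exists by a theorem of Bollobás [12]: if $2^{4/r}<(1-\eta)^{1-\eta}(1+\eta)^{1+\eta}$, then almost every large $r$-regular graph has isoperimetric number at least $(1-\eta)r/2$. One takes $r=10$ and $\eta=0.6$.

**Lemma 5.** *For large $d$ there is an integer $s$ with $d/200\le s\le d/10$, and for every link a family of $s$ lattice paths joining its ends, such that the following holds. The paths of one family have a common length, which is at most $10$. All paths of all families avoid $P$ and are mutually bond-disjoint.*

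*Proof.* Write a site of $Y$ as $(p,\omega)$, with $p\in\mathbb Z^2$ and *offset* $\omega\in\{0,\pm e_3,\dots,\pm e_d\}$. For a link from $y=(p,\omega)$ to $y'=(p',\omega')$ define a base path $\gamma$. It runs by a shortest planar route to $(p',\omega)$ and then, if $\omega\ne\omega'$, via $(p',0)$ to $y'$. Its length is at most $6$.

Each bond of $\gamma$ either lies in the plane of offset $\omega$, or joins offset $0$ to a nonzero member of $\{\omega,\omega'\}$. Links without a common offset thus have bond-disjoint base paths.

Each offset belongs to at most $80$ links. So the links can be colored with $160$ colors such that links of equal color have no common offset. Assign to each color its own set of $\lfloor(d-2)/160\rfloor$ axes among $3,\dots,d$, and let $s$ be this number minus $2$.

For each link choose $s$ axes $j$ of its color which are orthogonal to $\omega$ and $\omega'$. The path for axis $j$ goes straight from $y$ to $y+2e_j$, follows $\gamma+2e_j$, and returns straight to $y'$. It avoids $P$, because its inner sites have $x_j\ne0$.

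A bond of a middle part has $x_j=2$ at both ends, while its other coordinates of index at least $3$ lie in $\{0,\pm1\}$. It determines $j$, hence the color, and hence the link. A bond of one of the two straight parts has an end with all coordinates of index at least $3$ in $\{0,\pm1\}$, so it belongs to no middle part. It determines $j$ and the end of the link, and hence again the link. ∎

A *selection* $\Pi$ is the set of bonds obtained by choosing one path from each family. With $\mu(X)=\min(|Y\cap X|,|Y\setminus X|)$, every selection satisfies
$$|\Pi\cap\partial X|\ge2\mu(X).\tag{4}$$

Call a realization *ready* if there are a selection $\Pi$ and a configuration $\tau$ on $\Lambda\setminus P$ such that

- $\tau$ minimizes the number of violated bonds outside $E_P\cup\Pi$, and
- $\tau$ satisfies all bonds of $\Pi$.

This property is gauge invariant and does not involve the couplings on $E_P$.

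**Lemma 6.** $\Pr(P\text{ is detached})\ge\Pr(\text{ready})/(256d^2)$.

*Proof.* Condition on the couplings outside $E_P$, assume that they are ready, and choose the gauge in which $\tau\equiv1$. Require that the four sides of $P$ are positive, and that the $2d-2$ outer couplings at each corner sum to zero. Since $\binom{2n}{n}4^{-n}\ge1/(2\sqrt n)$, this has probability at least $1/(256d^2)$.

Now evaluate $J(\partial X)$ for any $X$. The bonds outside $E_P\cup\Pi$ contribute at least $0$, and those of $\Pi$ contribute at least $2\mu(X)$. Let $Y_v$ be the set of outside neighbors of a corner $v$. The outer bonds of $v$ contribute $\pm\sum_{y\in Y_v\cap X}J_{vy}$, which has modulus at most $\min(|Y_v\cap X|,|Y_v\setminus X|)$. Summation over the corners gives
$$J(\partial X)\ge\mu(X)+\#\{\text{sides of }P\text{ in }\partial X\}.$$
So the constant configuration is a ground state, and every ground state is constant on $Y$ and constant on $P$. In such a state the reversal of $P$ costs no energy. ∎

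## 3. Results

The exponential growth is established first, for fixed $d$. Then energy barriers are admitted, the dependence on $d$ is estimated, and finally the disorder average of $n_C$ is treated.

**Theorem 1.** *Let $d\ge2$.*

*(a) For every realization, $n_1=n_2=n_3$ and $n_4=n_5$.*

*(b) For every $k\ge1$ other than $2,3,5$ there is $c=c(d,k)>0$ such that, for large $L$, the following holds with probability at least $1-e^{-cN}$. Each $(k-1)$-cluster contains at most a fraction $e^{-cN}$ of the states of the $k$-cluster in which it lies. In particular,*
$$n_{k-1}\ge e^{cN}n_k .$$

The cases $k=4$ and $k=1$ give, with a common constant $c$,
$$e^{cN}\le n_C\le e^{-cN}n_{GS}.\tag{5}$$
They also show that no cluster holds more than a fraction $e^{-cN}$ of all ground states.

*Proof.* (a) Let $\sigma$ and $\sigma^S$ be ground states with $|S|\in\{2,3,5\}$. For $L\ge6$ the torus has no cycles of length $3$ or $5$, and two sites have at most two common neighbors.

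It follows that some $y\in S$ has at most one neighbor in $S$. Otherwise $S$ would contain a cycle, necessarily of length $4$, and a fifth site with two neighbors on that cycle. This would produce a triangle or a pair of sites with three common neighbors.

Let $\kappa$ be the value of $K$ on the bond from $y$ into $S$, or $0$ if there is none. By (2),
$$0=K(\partial S)=K(\partial\{y\})+K(\partial(S\setminus\{y\}))-2\kappa .$$
The two cut sums on the right are nonnegative. They are even, because all degrees are even, and their sum is at most $2$. So one of them vanishes. The flip of $S$ therefore splits into two smaller flips through a ground state.

(b) The torus contains a number proportional to $N$ of disjoint cubes of the size required by Lemma 4. Each carries the $k$-pattern independently, with a positive probability which does not depend on $L$. By the Chernoff bound, at least $c'N$ of them do, for some $c'>0$, except with exponentially small probability. Each such cube supplies a detached set of size $k$. Lemma 1 finishes the proof. ∎

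The restriction to bounded $k$ cannot be dropped. Put $\ell=\lfloor k^{1/d}\rfloor+1$ and consider the sites which have a coordinate in $\{0,\ell,2\ell,\dots\}$. They cut the torus into mutually non-adjacent pieces of at most $k$ sites. Two ground states which agree on these sites can be transformed into each other piece by piece, through ground states. Hence $n_k\le2^{dN(1/\ell+1/L)}$, which is subexponential as soon as $k\to\infty$.

Next, let $n_{k,\Delta}$ be the number of classes of ground states when the $k$-moves may pass through all configurations with $H\le\min H+2\Delta$.

**Theorem 2.** *For all $d\ge2$ and all integers $k\ge1$, $\Delta\ge0$ there is $c>0$ such that, for large $L$, $n_{k,\Delta}\ge e^{cN}$ with probability at least $1-e^{-cN}$.*

*Proof.* Choose $a$ such that $b=a-2$ satisfies $b^d>b\Delta+k$. As before, $M\ge c'N$ disjoint cubes carry the plain pattern, except with exponentially small probability. Consider one of them. By Lemma 4, every admitted configuration violates at most $\Delta$ bonds of the inner cube $I$ of $B_0$.

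Join each ordered pair of sites of $I$ by the path which adjusts the coordinates one after another. A bond is used by at most $b^{d+1}/2$ of these paths. If the minority sign occupies $m$ sites of $I$, then at least $2m(b^d-m)\ge mb^d$ paths contain a violated bond. Thus $m\le b\Delta/2$.

A change of the majority sign on $I$ would therefore require flipping at least $b^d-b\Delta>k$ spins at once. So the $M$ majority signs are constant on each class, up to a common inversion.

All $2^M$ combinations of these signs occur among the ground states. Indeed, a ground state has $\varphi_z=0$ for $|z|\le1$. By (3) with $r=1$, the configuration $\sigma'$ is again a ground state, and it has the same sign on $I$. It is blockwise constant on $V_1$, which contains every cell meeting $B_0$. Hence $B_0$ can be reversed at no cost. Neither step affects the other cubes. This gives $n_{k,\Delta}\ge2^{M-1}$. ∎

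The simulations in [1] impose $\sum J_{xy}=0$. For even $dN$ this event has probability at least $1/(dN+1)$, so both theorems also hold in that ensemble. The proofs of Theorem 1(b) and Theorem 2 apply without change to free boundaries, and to any concentration of negative bonds strictly between $0$ and $1$.

The second construction gives a much better rate in high dimensions.

**Theorem 3.** *There is an absolute constant $C$ such that, for every $d\ge2$ and all sufficiently large $L$,*
$$\frac1N\langle\ln n_C\rangle\ge e^{-C\sqrt d}.$$

Since $n_{GS}\ge n_C$, this is also a lower bound for the ground-state entropy per spin.

*Proof.* Theorem 1 covers any finite set of dimensions, so $d$ may be taken large. All constants below are absolute, and $L\ge6$ is arbitrary. It suffices to show
$$\Pr(\text{ready})\ge e^{-O(\sqrt d)}.\tag{6}$$
Indeed, Lemma 1 applied to the $N\ge6^d$ translates of $P$ gives
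$$\langle\ln n_C\rangle\ge\big(N\Pr(P\text{ is detached})-1\big)\ln2,$$
and Lemma 6 then yields the theorem.

*Step 1: the law of $K$.* Given $J$, draw $\sigma$ uniformly from all ground-state configurations. Then $K$ has the law
$$\nu(K)=\frac{2^{N-dN}}{g(K)}\qquad(K\in U),$$
where $g(K)$ is the number of sets $X$ with $K(\partial X)=0$. Turning negative bonds of $K\in U$ positive keeps it in $U$ and cannot increase $g$. Hence
$$\nu(K')\ge\nu(K)\quad\text{whenever }K'\ge K.\tag{7}$$

The entropy of $\nu$ is at least $(d-1)N\ln2$. Shearer's inequality [13] states that, if a collection of sets covers each coordinate $r$ times, then the entropies of their marginals sum to at least $r$ times the total entropy. Apply it to the images of a set $F$ of bonds under the symmetries of the torus. These preserve $\nu$ and act transitively on the bonds. The marginal on $F$ therefore has entropy at least $|F|(1-1/d)\ln2$. For $|F|\le d$, its relative entropy with respect to the uniform law is thus at most $\ln2$.

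*Step 2: counting paths.* For a link $\lambda$, let $\alpha_\lambda$ be the number of paths of its family on which $K\equiv-1$, and $\beta_\lambda$ the number on which $K\equiv+1$. Under the uniform law both are binomial, with $s$ trials and the same mean $m_\lambda\ge2^{-10}s$.

Let $Z$ be either of them. Hoeffding's bound gives $\Pr((Z-m_\lambda)^2\ge sx)\le2e^{-2x}$ under the uniform law, so $\mathbb E\exp((Z-m_\lambda)^2/s)\le3$. A family has at most $d$ bonds. The entropy inequality $\mathbb E_\nu f\le D+\ln\mathbb E e^f$, where $D$ is the relative entropy, now yields
$$\mathbb E_\nu(Z-m_\lambda)^2\le s\ln6\le2s.\tag{8}$$

Call $\lambda$ *bad* if $\alpha_\lambda<m_\lambda/2$, and *good* otherwise. By (8), a link is bad with probability $O(1/d)$. For a good link,
$$\ln\frac{\beta_\lambda+1}{\alpha_\lambda}\le\frac{2(|\beta_\lambda-\alpha_\lambda|+1)}{m_\lambda},$$
and by (8) the right side has expectation $O(d^{-1/2})$.

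There are $40(d-1)$ links. By Markov's inequality there is an integer $C_1$ such that $\nu(\mathcal T)\ge1/2$, where $\mathcal T$ is the set of $K\in U$ with
$$\#\{\text{bad links}\}\le C_1,\qquad\prod_{\lambda\text{ good}}\frac{\beta_\lambda+1}{\alpha_\lambda}\le e^{C_1\sqrt d}.\tag{9}$$

*Step 3: reinforcing the good links.* Given $K\in\mathcal T$, choose independently for each good link one of its $\alpha_\lambda$ negative paths, uniformly, and turn it positive. Let $q(K,K')$ be the probability of obtaining $K'$, and let $\mathcal T'$ be the set of possible results.

Fix $K'$ and the set of links which were bad in $K$. Then all numbers $\alpha_\lambda$ and $\beta_\lambda$ of $K$ are determined. There are at most $\prod_{\text{good}}(\beta_\lambda+1)$ candidates for $K$, and each has $q(K,K')=\prod_{\text{good}}\alpha_\lambda^{-1}$. There are at most $(40d)^{C_1}$ possible sets of bad links. By (9),
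$$\sum_{K\in\mathcal T}q(K,K')\le(40d)^{C_1}e^{C_1\sqrt d}.$$
Together with (7), this gives
$$\frac12\le\sum_{K\in\mathcal T}\sum_{K'}\nu(K)\,q(K,K')\le(40d)^{C_1}e^{C_1\sqrt d}\,\nu(\mathcal T').\tag{10}$$

*Step 4: repairing the bad links.* Let $K'$ arise from $K\in\mathcal T$, and let $\Pi_g$ consist of the paths which were turned positive. Complete it to a selection $\Pi=\Pi_g\cup\Pi_b$ with an arbitrary path for each bad link. Then $|\Pi_b|\le10C_1$.

Choose $X\subset\Lambda\setminus P$ which minimizes the sum of $K$ over $\partial X\setminus(E_P\cup\Pi)$. The minimum is at most $0$. Put $h=|\Pi_g\cap\partial X|$ and $h'=|\Pi_b\cap\partial X|$.

One of the two sets $X$ and $X\cup P$ has exactly $\mu(X)$ bonds of $E_P$ in its boundary. Its cut sum is nonnegative because $K\in U$, and $K\equiv-1$ on $\Pi_g$. Using (4),
$$0\le-h+h'+\mu(X)\le-h+h'+\tfrac12(h+h').$$
Hence $h\le3h'\le30C_1$.

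Let $\tau$ be $-1$ on $X$ and $+1$ elsewhere. Change $K'$ on $\Pi$ so that $\tau$ satisfies all bonds of $\Pi$. This takes at most $h+|\Pi_b|\le40C_1$ changes. Since $K'$ and $K$ agree outside $\Pi$, the resulting realization is ready.

All families together have at most $40d^2$ bonds. Consider the event that a realization can be made ready by changing at most $40C_1$ of these bonds. It is gauge invariant, so it has the same probability for $J$ as for $K$. It contains $\mathcal T'$. Consequently
$$\Pr(\text{ready})\ge(40d^2+1)^{-40C_1}\,\nu(\mathcal T').$$
With (10), this proves (6). ∎

The quantity plotted in [1] is the average $\langle n_C\rangle$. By (5) it grows exponentially in every dimension. The last theorem concerns the existence of its growth constant.

**Theorem 4.** *For cubes with free boundaries and every $d\ge2$, the limit*
$$\gamma_d=\lim_{L\to\infty}\frac1N\ln\langle n_C\rangle$$
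*exists and is positive. For $d=2$ the same limit is obtained with periodic boundaries.*

*Proof.* For a graph $G=(V,E)$ define $U(G)$ as above. For $K\in U(G)$, let $c_G(K)$ be the number of configurations reached from $\sigma\equiv1$ by zero-energy flips of single spins. Put
$$W(G)=\sum_{K\in U(G)}\frac1{c_G(K)}.$$
By gauge invariance, $2^{|V|-|E|}W(G)$ is the average number of clusters when inversion is not counted as a move. It lies between $\langle n_C\rangle$ and $2\langle n_C\rangle$. So it suffices to study $W$.

The function $W$ is multiplicative over disjoint unions and equals $1/2$ for an isolated site. It does not decrease when a bond is added: giving the new bond the sign $+$ keeps $K$ in $U$ and can only remove ground states.

Let $G_L$ be the free cube and $T_L$ the torus. Packing either of them with copies of $G_\ell$ shows that
$$\liminf_{L\to\infty}N^{-1}\ln W\ge\sup_\ell\ \ell^{-d}\ln W(G_\ell).$$
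The supremum is finite, since $W\le2^{|E|}$. For free cubes the limit therefore exists. Theorem 1(b) gives $\gamma_d>0$.

For the reverse inequality on the two-dimensional torus, a theorem of Seymour [14] is used. If a planar multigraph has even degrees and $K\in U$, then there are bond-disjoint cycles which cover the negative bonds and contain exactly one negative bond each.

Take $K\in U(T_L)$, restrict it to the square $G_L$, and contract the rim of the square to one vertex, deleting the rim bonds. The resulting multigraph is planar with even degrees, and its cut sums are cut sums of the torus. Seymour's theorem applies. At most $2L$ of the cycles visit the contracted vertex. Turn their negative bonds and all rim bonds positive, and call the result $K'$.

The remaining cycles lie in $G_L$ and cover the negative bonds of $K'$, one each. Hence $K'\in U(G_L)$, and every ground state of $K'$ satisfies all rim bonds. No single flip between such ground states can change a rim spin.

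If $X$ avoids the rim and $K'(\partial X)=0$, then $0\le K(\partial X)\le K'(\partial X)=0$. It follows that $c_{G_L}(K')\le c_{T_L}(K)$.

The map $K\mapsto K'$ forgets $2L$ bonds and changes at most $6L$ others. Therefore
$$W(T_L)\le2^{2L}(2N+1)^{6L}\,W(G_L).$$
The prefactor is $e^{o(N)}$, which completes the proof. ∎

## 4. Conclusion

The exponential growth of the number of ground-state clusters, suggested by the simulations of [1] for $d=2,3,4$, has been proved for all $d\ge2$. It holds for all but an exponentially small fraction of the realizations, and no cluster dominates. It persists under every bounded enlargement of the moves and of the admitted energy. The flip sizes which connect different clusters have been determined completely: they are all sizes other than $2$, $3$ and $5$. The average logarithm of the number of clusters, per spin, is at least $e^{-C\sqrt d}$.

The clusters exhibited here differ by reversals of bounded sets of spins. A diverging number of clusters is therefore compatible with both the droplet and the mean-field picture, and it cannot distinguish between them.

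The constants obtained are very small and do not replace numerical estimates of the rates. The order $e^{-C\sqrt d}$ is not claimed to be optimal. The convergence of $\langle\ln n_C\rangle/N$, and the periodic case of Theorem 4 for $d\ge3$, have not been proved.
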